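\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MC}{M_{\mathbb{C}}}
\newcommand{\detc}{\mathrm{det}_{\mathbb{C}}}
\newcommand{\trc}{\mathrm{tr}_{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Complex Monge-Amp\`ere equations with gradient terms]{The Sharp Growth Condition in the Dirichlet Problem for Complex Monge-Amp\`ere Equations with Gradient Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\det(2u_{j\bar k})=f(z,u,Du)$ is studied for continuous $f\geq0$. A subsolution of the Dirichlet problem is shown to yield a continuous viscosity solution whenever $f\leq CF(|Du|)$ with $F$ non-decreasing and $\int^\infty ds/(s\log F(s))=\infty$. No other condition on $f$ is needed. In every dimension $n\geq2$ the integral condition is necessary, even for smooth data. Comparison principles are proved, and viscosity solutions are identified with pluripotential solutions under quadratic growth, which is also optimal.
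\end{abstract}

\maketitle

\section{Introduction}

Viscosity methods were brought to the complex Monge-Amp\`ere equation by Harvey and Lawson \cite{HL}, by Eyssidieux, Guedj and Zeriahi \cite{EGZ}, and by Wang \cite{W}. For a continuous right-hand side $f(z,u)\geq0$ which is non-decreasing in $u$, Wang proved a comparison principle. He deduced that the Dirichlet problem has a continuous solution if it has a subsolution and the boundary data have a harmonic extension.

For the real Monge-Amp\`ere equation, the theory of Ishii and Lions \cite{IL} also allows $f$ to depend on the gradient, with arbitrary growth. This rests on the local Lipschitz bound for convex functions which, as is pointed out in \cite{W}, has no counterpart for plurisubharmonic (psh) functions. Accordingly, the known complex results with gradient terms carry structure conditions. Under such conditions Bedford and Taylor \cite{BT2} found Lipschitz solutions, and Guan \cite{G} obtained smooth solutions from a smooth subsolution. The second order estimate of Phong, Picard and Zhang \cite{PPZ} holds for general smooth $f>0$, but presupposes a gradient bound. Viscosity comparison with gradient terms is discussed by Zeriahi \cite{Z}, and by Dinew, Do and T\^o \cite[\S3.1]{DDT}, who treat strict subsolutions when the modulus of continuity of the equation in $z$ does not depend on the gradient.

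\smallskip
Our aim is to determine exactly how fast $f$ may grow when no structure condition is imposed. We study
\begin{equation}\label{DP}
\begin{cases}
\MC(u):=\det(2u_{j\bar k})=f(z,u,Du) & \text{in }\Omega,\\
u=g & \text{on }\partial\Omega,\\
u\in PSH(\Omega)\cap C(\overline\Omega).
\end{cases}
\end{equation}
Throughout, $\Omega\subset\C^n$ is bounded and open, $g\in C(\partial\Omega)$, and $f(z,t,p)\geq0$ is continuous on $\Omega\times\R\times\R^{2n}$. Every quantitative hypothesis on $f$ is meant locally uniformly in $(z,t)$: the constants and moduli of continuity may depend on a compact subset of $\Omega\times\R$.

\begin{thm}\label{solve}
Let $F:[0,\infty)\to[2,\infty)$ be non-decreasing, with
\begin{equation}\label{growth}
\int_1^\infty\frac{ds}{s\log F(s)}=\infty .
\end{equation}
Suppose that:

{\rm i)} $f(z,t,p)\leq CF(|p|)$;

{\rm ii)} $g$ has a harmonic extension $\overline u\in C(\overline\Omega)$;

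{\rm iii)} some viscosity subsolution $\underline u$ tends to $g$ at every point of $\partial\Omega$.

\noindent Then \eqref{DP} has a viscosity solution, namely the largest subsolution with boundary values $g$. If $n=1$, hypothesis {\rm i)} can be dropped.
\end{thm}

No monotonicity in $t$, convexity in $p$ or regularity of $f$ is assumed, and $\underline u$ may be discontinuous. Condition \eqref{growth} admits every polynomial, and also $F(s)=s^{\log\log s}$ for large $s$. It excludes $\exp((\log s)^{1+\eps})$. It cannot be weakened at all:

\begin{thm}\label{sharp}
Let $n\geq2$, let $\Omega$ be the unit ball, and let $F:[0,\infty)\to[2,\infty)$ be any non-decreasing function for which \eqref{growth} fails. There are a smooth function $f(z,p)$ on $\C^n\times\R^{2n}$ with $1\leq f\leq CF(|p|)$ and a subsolution $\underline u\in C^\infty(\overline\Omega)$ such that \eqref{DP}, with $g=\underline u|_{\partial\Omega}$, has no viscosity solution.
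\end{thm}

The usual proof of existence obtains the continuity of the Perron envelope from a comparison principle. That route is closed here, because the complex analogue of the comparison theorem of \cite{IL} is false.

\begin{thm}\label{nonunique}
For every $n\geq1$ and $m>3$ there are a bounded domain $\Omega\subset\C^n$ and a smooth function $0<f(z,p)\leq C(1+|p|)^m$ such that \eqref{DP} has two viscosity solutions for some $g$. If $m\leq n$, then $f^{1/n}$ can be taken Lipschitz in $p\in\R^{2n}$, uniformly in $z$.
\end{thm}

We therefore prove continuity directly. The set where a psh function lies almost as far as possible below its maximum over balls of radius $r$ has exponentially small volume. On that set we build a larger subsolution by solving a real Monge-Amp\`ere equation. Comparing a solution with its regularization off a small set is familiar from Ko\l odziej's H\"older estimate \cite{K}. The use of the real equation goes back to Cheng and Yau (see \cite{CP,W}).

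\smallskip
Uniqueness is restored by conditions on the dependence on $z$. The first is that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{Z1}
f(y,t,p)\leq(1+\eta)f(x,t,p)+C_\eta|p|^2\qquad\text{if }|p|\geq1,\ |x-y|\leq1/|p|.
\end{equation}
The second, which implies the first, is that for some modulus of continuity $\omega$,
\begin{equation}\label{Z2}
0<f(y,t,p)\leq\big(1+\omega(|x-y|)\big)f(x,t,p)\qquad\text{for all }p.
\end{equation}

\begin{thm}\label{CP}
Let $f$ be non-decreasing in $t$, and assume one of the following:

{\rm (a)} \eqref{Z1} holds and $f^{1/n}$ is Lipschitz in $p\in\R^{2n}$;

{\rm (b)} \eqref{Z2} holds, and $f^{1/n}$ is convex and of polynomial growth in $p$;

{\rm (c)} \eqref{Z2} holds with $\int_0^1\omega(r)^2\,dr/r<\infty$, and $f$ is locally Lipschitz in $p$.

\noindent If $u$ is a viscosity subsolution and $v$ is a viscosity supersolution, then
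\[
\limsup_{z\to\partial\Omega}\,(u-v)\leq0\quad\Longrightarrow\quad u\leq v\ \text{ in }\Omega .
\]
\end{thm}

Case (a) contains \cite[Theorem 1.1]{W}. Condition \eqref{Z1} holds if $f\leq C(1+|p|^2)$, so it is automatic in (a) when $n\leq2$. By Theorem \ref{nonunique} it cannot be omitted when $n\geq4$. We do not know whether it can be omitted when $n=3$. For $n\geq3$ it holds, for instance, if
\[
|f^{1/n}(x,t,p)-f^{1/n}(y,t,p)|\leq C|x-y|^{1-2/n}(1+|p|).
\]
The proof of Theorem \ref{CP} uses the concave penalizations which Ishii and Lions \cite{IL} introduced for uniformly elliptic equations. A square Dini condition like that in (c) occurs in a gradient estimate of Chen and Cheng for equations without gradient terms; see \cite[\S1.4]{JLZ}.

\begin{cor}\label{model}
Let $n\geq2$, $m\in\R$ and $f=k(z,t)(1+|p|^2)^{m/2}$, where $k\geq0$ is continuous and non-decreasing in $t$. If $m>2$, assume $k>0$. Under hypotheses {\rm ii)} and {\rm iii)} of Theorem \ref{solve}, problem \eqref{DP} has exactly one viscosity solution.
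\end{cor}

Our last result extends the equivalence theorem of \cite{EGZ,W}. We normalize the Bedford-Taylor measure so that $(dd^cu)^n=\MC(u)\,dV$ for smooth $u$.

\begin{thm}\label{eqv}
Let $f\leq C(1+|p|^2)$ and $u\in PSH(\Omega)\cap C(\Omega)$. Then $u$ is a viscosity subsolution (resp. supersolution) if and only if $(dd^cu)^n\geq f(z,u,Du)\,dV$ (resp. $\leq$). The exponent $2$ cannot be increased.
\end{thm}

Sections 2 and 3 contain a determinant inequality and the definitions, and \S4 develops the two main tools. Theorems \ref{CP} and \ref{solve} are proved in \S5, and Theorem \ref{eqv} in \S6. The examples of Theorems \ref{sharp} and \ref{nonunique} are constructed in \S7.

\section{Linear Algebra Preliminaries}

Let $J$ be the complex structure of $\R^{2n}=\C^n$. We use the following notation.

\smallskip
$\bullet$ For a real symmetric matrix $X$, put $X^c=\frac12(X+J^tXJ)$. This is a Hermitian operator on $\C^n$, with complex determinant $\detc X^c$ and complex trace $\trc X^c$. Thus $\MC(\varphi)=\detc(D^2\varphi)^c$.

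$\bullet$ For a positive Hermitian $Q$ with $\detc Q=1$, put $\Delta_Q\varphi=\frac1n\trc\big(Q(D^2\varphi)^c\big)$.

\smallskip
We recall two standard facts (see \cite{EGZ,W}):
\begin{align}
\MC(\varphi)^{1/n}&=\inf_Q\Delta_Q\varphi &&\text{where }(D^2\varphi)^c\geq0,\label{inf}\\
\MC(\varphi)&\geq(\mathrm{det}_{\R}D^2\varphi)^{1/2} &&\text{where }D^2\varphi\geq0.\label{RC}
\end{align}
By \eqref{inf}, $\MC^{1/n}$ is superadditive on functions with non-negative complex Hessian.

\begin{lem}\label{matrix}
Let $a,b>0$ and $\delta\geq0$. Let $X,Y,B$ be symmetric matrices with $X^c\geq\delta I$, $B\leq bI$, and $\langle Be,e\rangle\leq-a$ for some unit vector $e$. Suppose that
\begin{equation}\label{XY}
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\leq\langle B(\xi-\zeta),\xi-\zeta\rangle\qquad\text{for all }\xi,\zeta\in\R^{2n}.
\end{equation}
Then $Y\geq X$ and $\detc Y^c\geq(1+\sqrt{2a/b})\,\detc X^c$. If $\delta>0$, then also $\detc Y^c\geq\detc X^c+2a\delta^{n-1}$.
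\end{lem}

\begin{proof}
Taking $\xi=\zeta$ gives $Y\geq X$. Taking $\xi=-\zeta=e$ gives $\langle(Y-X)e,e\rangle\geq4a$. So $P=Y^c-X^c\geq0$ satisfies $\trc P\geq2a$. We may assume $X^c>0$. If $\lambda$ is the largest eigenvalue of $X^c$, then
\[
\detc Y^c\geq\big(1+\trc((X^c)^{-1}P)\big)\detc X^c\geq(1+\lambda^{-1}\trc P)\,\detc X^c .
\]
Since $\lambda^{-1}\detc X^c\geq\delta^{n-1}$, the last assertion follows.

Averaging \eqref{XY} for $(\xi,\zeta)$ and $(J\xi,J\zeta)$ gives $\langle X^c\xi,\xi\rangle-\langle Y^c\zeta,\zeta\rangle\leq b|\xi-\zeta|^2$. Let $\zeta$ be a unit eigenvector for $\lambda$, and let $\xi=(1+\lambda/b)\zeta$. We get $\langle P\zeta,\zeta\rangle\geq\lambda^2/b$. Hence $\trc P\geq\max\{2a,\lambda^2/b\}\geq\lambda\sqrt{2a/b}$, which proves the remaining inequality.
\end{proof}

\section{Viscosity Solutions}

We write $H=f^{1/n}$. Test functions are of class $C^2$, and touching is always local.

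\begin{defn}
A \emph{viscosity subsolution} is a locally bounded psh function $u$ such that $\MC(\varphi)(z)\geq f(z,u(z),D\varphi(z))$ whenever $\varphi$ touches $u$ from above at $z$.

A \emph{viscosity supersolution} is a locally bounded lower semicontinuous function $v$ such that $\MC(\varphi)(z)\leq f(z,v(z),D\varphi(z))$ whenever $\varphi$ touches $v$ from below at $z$ and $(D^2\varphi(z))^c\geq0$.

A \emph{viscosity solution} is a function with both properties. A subsolution $u$ is \emph{strict} if, for some $\delta>0$, the function $u-\delta|z|^2/2$ is psh and $u$ is a subsolution for the right-hand side $(H+\delta)^n$.
\end{defn}

For continuous psh functions and $f=f(z,t)$, this agrees with the definition in \cite{W}. A test function touching a psh function from above has non-negative complex Hessian at the contact point. Both defining inequalities pass to the limiting semijets $\overline J^{2,\pm}$ of \cite{CIL}. For supersolutions this is so because the inequality is trivial unless the complex Hessian is positive definite, which is an open condition.

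\begin{prop}\label{sup}
Let a non-empty family of subsolutions be locally bounded above. Then the upper semicontinuous regularization $U$ of its supremum is a subsolution.
\end{prop}

\begin{proof}
The function $U$ is psh. If $\varphi$ touches $U$ strictly from above at $z$, there are members $u_k$ of the family and local maximum points $z_k\to z$ of $u_k-\varphi$ with $u_k(z_k)\to U(z)$; see \cite[Proposition 4.3]{CIL}. We pass to the limit in the inequalities at $z_k$, using only the continuity of $f$.
\end{proof}

\section{Convex Correctors and Doubling of Variables}

The first tool raises the Monge-Amp\`ere density on a set of small volume, at little cost in the function and in its gradient.

\begin{lem}\label{corrector}
There is $C=C(\Omega)$ with the following property. Let $E\subset\Omega$ be open, $\Lambda>0$, and $\eps=C\Lambda^{1/n}|E|^{1/2n}$. Then there is an $\eps$-Lipschitz psh function $\psi$ on $\Omega$, with $-\eps\leq\psi\leq0$, such that $\MC(v+\psi)\geq\Lambda$ in $E$ in the viscosity sense for every continuous psh function $v$ on $E$.
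\end{lem}

\begin{proof}
Fix a ball $B$ containing the $1$-neighborhood of $\Omega$. By \cite[Theorem 1.6.2]{Gu} there is a convex $\psi\in C(\overline B)$, vanishing on $\partial B$, whose real Monge-Amp\`ere measure is $\Lambda^2\chi_E\,dV$. Alexandrov's maximum principle \cite[Theorem 1.4.2]{Gu} gives $-C(\Lambda^2|E|)^{1/2n}\leq\psi\leq0$. The Lipschitz bound on $\Omega$ follows by convexity.

In $E$ the density is constant, so $\psi$ is a viscosity solution of $\mathrm{det}_\R D^2\psi=\Lambda^2$ there \cite[Proposition 1.3.4]{Gu}. Thus $\mathrm{det}_\R D^2\psi\geq\Lambda^2$ at the points of $E$ where $\psi$ is twice differentiable, that is, almost everywhere. The singular part of the distributional Hessian of $\psi$ is non-negative. Hence \eqref{inf} and \eqref{RC} give $\Delta_Q(v+\psi)\geq\Lambda^{1/n}$ in $E$ as distributions, for every $Q$. If $\varphi$ touches $v+\psi$ from above at $z\in E$, the maximum principle gives $\Delta_Q\varphi(z)\geq\Lambda^{1/n}$. Now take the infimum over $Q$.
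\end{proof}

In the rest of this section $f$ is non-decreasing in $t$ and $\Omega'\Subset\Omega$ is open. The functions $u$ and $-v$ are upper semicontinuous on $\overline{\Omega'}$, with $|u|,|v|\leq T$. In $\Omega'$, $u$ is a subsolution and $v$ is a supersolution.

\begin{defn}
We say that $u-v$ has a \emph{peak} in $\Omega'$ if $\mu:=\max_{\overline{\Omega'}}(u-v)$ is positive and is not attained on $\partial\Omega'$.
\end{defn}

In that case, by semicontinuity, there is $r_0>0$ such that
\begin{equation}\label{r0}
\max\big\{u(x)-v(y): x,y\in\overline{\Omega'},\ |x-y|\leq r_0,\ x\text{ or }y\in\partial\Omega'\big\}<\mu .
\end{equation}
A small uniform perturbation of $u$ preserves the peak, with the same $r_0$.

\begin{lem}\label{double}
Let $u-v$ have a peak in $\Omega'$, and let $0<r_1\leq r_0$. Let $\phi\in C[0,r_1]\cap C^2(0,r_1]$ satisfy $\phi(0)=0$ and $\phi'>0>\phi''$. Suppose that the inequality
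\begin{equation}\label{twopoint}
u(x)-v(y)\leq\mu+\phi(|x-y|),\qquad x,y\in\overline{\Omega'},
\end{equation}
holds when $|x-y|=r_1$, but fails for some pair with $|x-y|<r_1$. Then it fails for a pair $x,y\in\Omega'$ with $0<r=|x-y|<r_1$ such that, for $t=v(y)$ and some $p$ with $|p|=\phi'(r)$,
\begin{equation}\label{gain1}
f(y,t,p)\geq\Big(1+\sqrt{r|\phi''(r)|/(2\phi'(r))}\Big)f(x,t,p).
\end{equation}
If $u-\delta|z|^2/2$ is psh for some $\delta>0$, then also
\begin{equation}\label{gain2}
f(y,t,p)\geq f(x,t,p)+\delta^{n-1}|\phi''(r)|.
\end{equation}
\end{lem}

\begin{proof}
Maximize $u(x)-v(y)-\phi(|x-y|)$ over $|x-y|\leq r_1$. The maximum exceeds $\mu$. So at a maximum point we have $0<r<r_1$, $u(x)>v(y)$, and $x,y\in\Omega'$ by \eqref{r0}. Let $p$ and $B_0$ be the gradient and Hessian of $\phi(|\cdot|)$ at $x-y$. The eigenvalues of $B_0$ are $\phi''(r)$ and $\phi'(r)/r$.

For any $\eps>0$, the theorem on sums \cite[Theorem 3.2]{CIL} provides $(p,X)\in\overline J^{2,+}u(x)$ and $(p,Y)\in\overline J^{2,-}v(y)$ satisfying \eqref{XY} with $B=B_0+2\eps B_0^2$. For small $\eps$, Lemma \ref{matrix} applies with $a=|\phi''(r)|/2$ and $b=2\phi'(r)/r$. Since $Y^c\geq X^c\geq0$, we have $\detc Y^c\leq f(y,t,p)$. Also $\detc X^c\geq f(x,u(x),p)\geq f(x,t,p)$. Both inequalities follow.
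\end{proof}

\begin{lem}\label{holder}
Let $u-v$ have a peak in $\Omega'$. Assume either \eqref{Z2}, or that $u$ is strict and \eqref{Z1} holds. Then for each $\alpha\in(0,1)$ there is $L>0$ such that $u(x)-v(y)\leq\mu+L|x-y|^\alpha$ for all $x,y\in\overline{\Omega'}$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{double} applies to $\phi(r)=Lr^\alpha$ and $r_1=r_0$, for every large $L$. At the resulting points $\phi(r)<u(x)-v(y)-\mu\leq2T$. As $L\to\infty$ we get $r\to0$, and then $\phi(r)\to0$ by semicontinuity. Consequently
\[
|p|\to\infty,\qquad r|p|=\alpha\phi(r)\to0,\qquad\frac{|\phi''(r)|}{|p|^2}=\frac{1-\alpha}{\alpha\phi(r)}\to\infty .
\]
The square root in \eqref{gain1} is the constant $2\eta:=\sqrt{(1-\alpha)/2}$. This contradicts \eqref{Z2} for large $L$. If $u$ is strict, the mean of \eqref{gain1} and \eqref{gain2} is
\[
f(y,t,p)\geq(1+\eta)f(x,t,p)+\tfrac12\delta^{n-1}|\phi''(r)|,
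\]
which contradicts \eqref{Z1} for large $L$.
\end{proof}

\begin{lem}\label{lip}
Let $u$ be strict and let $u-v$ have a peak in $\Omega'$. Then there is no $L$ such that $u(x)-v(y)\leq\mu+L|x-y|$ for all sufficiently close $x,y\in\overline{\Omega'}$.
\end{lem}

\begin{proof}
Suppose there is, and maximize $u(x)-v(y)-|x-y|^2/(2\tau)$. For small $\tau$, a maximum point satisfies $x,y\in\Omega'$, $u(x)>v(y)=:t$ and $|x-y|^2/(2\tau)\leq L|x-y|$. So $p=(x-y)/\tau$ has $|p|\leq2L$. The theorem on sums gives jets $(p,X)$ and $(p,Y)$ with $X\leq Y$, whence $H(x,t,p)+\delta\leq H(y,t,p)$. As $\tau\to0$, this contradicts the uniform continuity of $H$ on compact sets.
\end{proof}

\begin{prop}\label{strict}
Assume \eqref{Z1} and $f\leq C(1+|p|)^m$ for some $m>0$. If $u$ is strict, then $u-v$ has no peak in $\Omega'$.
\end{prop}

\begin{proof}
Suppose it has one. Fix $\alpha\in(\frac m{m+1},1)$ and take $L$ from Lemma \ref{holder}. For small $r_1$ put
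\[
\phi(r)=2Lr_1^{\alpha-1}\Big(r-\frac{r^2}{4r_1}\Big),\qquad0\leq r\leq r_1.
\]
Since $\phi(r_1)\geq Lr_1^\alpha$, inequality \eqref{twopoint} holds when $|x-y|=r_1$. If it failed for a closer pair, \eqref{gain2} would give $\delta^{n-1}Lr_1^{\alpha-2}\leq C(1+2Lr_1^{\alpha-1})^m$. This is false for small $r_1$, because $m(1-\alpha)<1<2-\alpha$. So \eqref{twopoint} holds for $|x-y|\leq r_1$, contrary to Lemma \ref{lip}.
\end{proof}

\section{Dirichlet Problem}

We begin with uniqueness.

\begin{proof}[Proof of Theorem \ref{CP}]
If the conclusion fails, then $u-v$ has a peak in some $\Omega'\Subset\Omega$. Let $T,\mu,r_0$ be as in \S4. After a translation, $1\leq|z|\leq d$ on $\Omega$. Any positive multiple $\Theta$ of $e^{A|z|^2}$, $A>0$, is strictly psh, and
\begin{equation}\label{Theta}
\MC(\Theta)=(2A\Theta)^n(1+A|z|^2),\qquad|D\Theta|=2A\Theta|z|.
\end{equation}

(a) Let $L_0$ be a Lipschitz constant of $H$ in $p$, for $(z,t)\in\overline{\Omega'}\times[-T,T]$. For large $A$, the function $\Theta=e^{A|z|^2}$ satisfies $\MC(\Theta)^{1/n}\geq L_0|D\Theta|+1$. Put $\tilde u=u+\eps(\Theta-\sup_\Omega\Theta)\leq u$. If $\varphi$ touches $\tilde u$ from above at a point of $\Omega'$, then at that point
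\[
\MC(\varphi)^{1/n}\geq H(z,u,D\varphi-\eps D\Theta)+\eps\MC(\Theta)^{1/n}\geq H(z,\tilde u,D\varphi)+\eps .
\]
So $\tilde u$ is strict. For small $\eps$, the function $\tilde u-v$ has a peak in $\Omega'$. This contradicts Proposition \ref{strict}, with $m=n$.

\smallskip
(b) Let $f\leq C(1+|p|)^m$ with $m>0$, and fix $\alpha\in(\frac m{m+1},1)$. Let $Z\subset\Omega'$ be the compact set where $u-v=\mu$. Lemma \ref{holder} gives $u(x)\leq u(y)+L|x-y|^\alpha$ for $y\in Z$ and $x\in\Omega'$. By the sub-mean value inequality, the mean of $|u-u(y)|$ over a small ball $B(y,\rho)$ is at most $2L\rho^\alpha$. The standard psh mollification $u_\rho$ therefore satisfies
\[
0\leq u_\rho-u\leq L\rho^\alpha,\qquad|Du_\rho|\leq C\rho^{\alpha-1}\qquad\text{on }Z.
\]
Put
\[
A=(2L\rho^\alpha)^{-1},\qquad\Theta=A^{-1}\exp\big(A(|z|^2-\max_Z|\cdot|^2)\big),\qquad\psi=u_\rho+\Theta .
\]
Let $Z_0$ be the compact set of maximum points of $(\psi-v)|_Z$. On $Z$ we have $\psi-v=\mu+(u_\rho-u)+\Theta$, and the maximum is at least $\mu+1/A$. Hence $\frac12\leq A\Theta\leq1$ on $Z_0$. By \eqref{Theta}, on $Z_0$ we get
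\[
\MC(\psi)\geq A=(2L)^{-1}\rho^{-\alpha},\qquad f(z,T,D\psi)\leq C\rho^{-m(1-\alpha)} .
\]
Since $m(1-\alpha)<\alpha$, we can fix $\rho$, a number $\gamma>0$ and a neighborhood $\Omega''\Subset\Omega'$ of $Z_0$ so that $\MC(\psi)^{1/n}\geq H(z,T,D\psi)+\gamma$ in $\Omega''$.

Subtract a constant from $\psi$ so that $\psi\leq u$ on $\overline{\Omega'}$, and put $\tilde u=(1-\eps)u+\eps\psi\leq u$. Suppose $\varphi=(1-\eps)\varphi_0+\eps\psi$ touches $\tilde u$ from above in $\Omega''$. Then $\varphi_0$ touches $u$ from above, and convexity gives
\[
\MC(\varphi)^{1/n}\geq(1-\eps)H(z,u,D\varphi_0)+\eps H(z,T,D\psi)+\eps\gamma\geq H(z,\tilde u,D\varphi)+\eps\gamma .
\]
So $\tilde u$ is strict in $\Omega''$. Let $z_\eps$ be any maximum point of $\tilde u-v=(1-\eps)(u-v)+\eps(\psi-v)$ on $\overline{\Omega'}$. Comparing with a point of $Z_0$, we find $(\psi-v)(z_\eps)\geq\max_Z(\psi-v)$, and $(u-v)(z_\eps)\to\mu$ as $\eps\to0$. By semicontinuity, all limit points of $z_\eps$ lie in $Z_0$. Thus $\tilde u-v$ has a peak in $\Omega''$ for small $\eps$, contrary to Proposition \ref{strict}.

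\smallskip
(c) We may assume that $\omega(r)>0$ for $r>0$. Define $\phi$ by $\phi(0)=0$ and
\[
\phi'(r)=L\exp\Big(-8\int_0^r\omega(s)^2\,\frac{ds}s\Big),
\]
with $L$ so large that $\phi(r_0)\geq2T$. Next let $L_0$ be a Lipschitz constant of $H$ in $p$ for $|p|\leq2L+2$, and define $\tilde u$ as in (a). For small $\eps$, the function $\tilde u-v$ has a peak with the same $r_0$, and $\tilde u$ satisfies the strict subsolution inequality for all test functions with $|D\varphi|<2L+1$. Only such test functions enter the proofs of Lemmas \ref{double} and \ref{lip} for this $\phi$ and this $L$. The square root in \eqref{gain1} equals $2\omega(r)$, so \eqref{Z2} rules out \eqref{gain1}. Hence \eqref{twopoint} holds for the pair $\tilde u,v$ whenever $|x-y|\leq r_0$. As $\phi(r)\leq Lr$, this contradicts Lemma \ref{lip}.
\end{proof}

We turn to existence, and no longer assume that $f$ is monotone in $t$. Assume ii) and iii) of Theorem \ref{solve}. Let $\mathcal S$ be the family of subsolutions whose upper limit at each boundary point is at most $g$. It contains $\underline u$, and its members lie below $\overline u$. By Proposition \ref{sup}, the regularized supremum $U$ of $\mathcal S$ is a subsolution, and $\underline u\leq U\leq\overline u$. So $U$ is bounded, tends to $g$ at the boundary, and is the largest element of $\mathcal S$.

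\begin{lem}\label{glue}
Let $\Omega'\Subset\Omega$ be open and let $w\in C(\overline{\Omega'})\cap PSH(\Omega')$ satisfy $w\leq U$ on $\partial\Omega'$. If $w$ is a subsolution in the open set $\{w>U\}$, then this set is empty.
\end{lem}

\begin{proof}
The function equal to $\max\{U,w\}$ in $\Omega'$ and to $U$ elsewhere is psh. A test function touching it from above touches $w$ if the contact point lies in $\{w>U\}$, and touches $U$ otherwise. So it belongs to $\mathcal S$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{cont}
If \eqref{growth} and {\rm i)} hold, then $U$ is continuous.
\end{lem}

\begin{proof}
Let $T=\sup|U|$ and
\[
\sigma(r)=\sup\{U(x)-U(y):x,y\in\Omega,\ |x-y|\leq r\}.
\]
Suppose that $a:=\lim_{r\to0}\sigma(r)>0$. We have $U(x)-U(y)\leq\overline u(x)-\overline u(y)+(\overline u-\underline u)(y)$. So there is a compact $K\subset\Omega$ such that $U(x)-U(y)\leq a/2$ whenever $y\notin K$ and $|x-y|$ is small enough. Fix an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. Below, $r$ is small, and constants do not depend on $r$.

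Put $U_r(y)=\max_{\overline B(y,r)}U$ for $y$ near $\overline{\Omega'}$. This is a convex function of $\log r$. So for $|y-y'|=s\leq r$,
\[
U_r(y')\leq U_{r+s}(y)\leq U_r(y)+\frac{\log(1+s/r)}{\log2}\,2T\leq U_r(y)+\frac{3T}r\,s .
\]
Thus $U_r$ is locally Lipschitz with constant $3T/r$. It is psh, being a continuous supremum of translates of $U$. Also $\sup_{\Omega'}(U_r-U)=\sigma(r)$. Set
\[
\eta=\eta(r)=\sigma(5r)-\sigma(r)+r,\qquad E=\{y\in\Omega':U_r(y)-U(y)>\sigma(r)-\eta\}.
\]
Since $\eta\to0$ as $r\to0$, we may assume $\eta<\min\{1,a/2\}$. Then $E$ is a non-empty open subset of $K$.

\smallskip
\emph{Step 1: $|E|\leq Ce^{-a/(2\eta)}$.} We use the following estimate \cite[Theorem 4.4.5]{H}: if $V<1$ is psh in the unit ball and $V(0)=0$, then $\int_{|\zeta|<1/2}e^{-V}\leq C(n)$.

Let $y\in E$, and choose $x\in\overline B(y,r)$ with $U(x)=U_r(y)$. On $B(y,5r)$ we have
\[
U\leq U(y)+\sigma(5r)<U(x)-\sigma(r)+\eta+\sigma(5r)\leq U(x)+2\eta .
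\]
So the estimate applies to $V(\zeta)=(U(x+4r\zeta)-U(x))/(2\eta)$. Every $y'\in E\cap B(y,r)$ lies in $B(x,2r)$ and satisfies
\[
U(y')<U_r(y')-\sigma(r)+\eta\leq U(x)+3\eta-a .
\]
Hence $|E\cap B(y,r)|\leq Cr^{2n}e^{-a/(2\eta)}$. The claim follows, because $E$ can be covered by $Cr^{-2n}$ balls of radius $r$ centered in $E$.

\smallskip
\emph{Step 2: a lower bound for $\eta$.} Choose $C_0$ so that $f\leq C_0F(|p|)$ for $z\in K$ and $|t|\leq3T+2$. Put $\Lambda=C_0F(3T/r+1)$, and let $\psi$ and $\eps$ be given by Lemma \ref{corrector}. We claim that $\eta\leq\eps$.

Suppose instead that $\eps<\eta$, and consider on $\overline{\Omega'}$ the function
\[
w=U_r+\psi-\sigma(r)+\eta .
\]
Since $\psi\leq0$, we have $w\leq U$ on $\overline{\Omega'}\setminus E$. Moreover $|w|\leq3T+2$, and $w$ is locally Lipschitz with constant $3T/r+1$. So a test function $\varphi$ touching $w$ from above in $E$ satisfies $\MC(\varphi)\geq\Lambda\geq f(z,w,D\varphi)$ at the contact point. Lemma \ref{glue} gives $w\leq U$. But $\sup(w-U)\geq\eta-\eps>0$. This proves the claim.

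Together with Step 1, the claim gives
\[
\eta\,e^{a/(4n\eta)}\leq CF(3T/r+1)^{1/n}.
\]
For small $\eta$ the left side is at least $e^{a/(8n\eta)}$. Since $F\geq2$, there is $c>0$ such that
\[
\eta(r)\geq\frac c{\log F(3T/r+1)}\qquad\text{for all small }r.
\]

\emph{Step 3.} Sum this inequality over $r=5^{-k}$, $k\geq k_0$. The sum on the left is finite, since the differences $\sigma(5r)-\sigma(r)$ telescope. The sum on the right diverges by \eqref{growth} and the monotonicity of $F$. This contradiction shows that $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
Under i), $U$ is continuous by Lemma \ref{cont}. For $n=1$ we argue without i), as follows. Let $z_0\in\Omega$ and $0<\eta<1$. Choose $A>0$ so that $2A\geq f$ for $z$ near $z_0$, $|t-U(z_0)|\leq2$ and $|p|\leq1$. The open set $\{U<U(z_0)-\eta\}$ is thin at $z_0$. A planar set which is thin at $z_0$ misses some arbitrarily small circles $|z-z_0|=r$ \cite[\S5.4]{R}. On the corresponding discs, Lemma \ref{glue} applies to $w=U(z_0)-\eta+A(|z-z_0|^2-r^2)$. It gives $\liminf_{z\to z_0}U\geq U(z_0)-\eta-Ar^2$. So $U$ is continuous in this case too.

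It remains to see that $U$ is a supersolution. Otherwise some $\varphi$ touches $U$ from below at a point $z_0$, with $(D^2\varphi)^c>0$ and $\MC(\varphi)>f(z_0,U,D\varphi)$ at $z_0$. For small $\eps$ and $r$, the function $w=\varphi+\eps(r^2/2-|z-z_0|^2)$ is a subsolution in $B(z_0,r)$. It lies below $U$ on $\partial B(z_0,r)$, and $w(z_0)>U(z_0)$. This contradicts Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{model}]
Existence follows from Theorem \ref{solve}. Condition \eqref{Z1} holds if $m\leq2$, and \eqref{Z2} holds if $k>0$. The function $(1+|p|^2)^{m/2n}$ is Lipschitz for $m\leq n$ and convex for $m\geq n$. So uniqueness follows from Theorem \ref{CP}(a) if $m\leq n$, and from Theorem \ref{CP}(b) if $m>n$.
\end{proof}

\section{Relations with Pluripotential Solutions}

We use the Bedford-Taylor comparison principle and the weak continuity of $(dd^c\,\cdot)^n$ under locally uniform convergence \cite{BT1}. We need three more facts about a continuous psh function $u$.

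\smallskip
(P1) If $(dd^cu)^n\geq h\,dV$ with $0\leq h\in L^1_{loc}$, then $\Delta_Qu\geq h^{1/n}$ for all $Q$. This is a case of the mixed Monge-Amp\`ere inequality \cite{D}.

(P2) If $h\geq0$ is continuous and $\MC(u)\leq h(z)$ in the viscosity sense, then $(dd^cu)^n\leq h\,dV$ \cite{GLZ}.

(P3) $Du\in L^2_{loc}$, and if continuous psh functions converge locally uniformly, their gradients converge in $L^2_{loc}$. Indeed, for smooth psh $u,v$ and a cutoff function $\chi\geq0$, integration by parts gives
\[
\int\chi|D(u-v)|^2\leq\sup_{\mathrm{supp}\,\chi}|u-v|\int(u+v)\Delta\chi+\frac12\int(u-v)^2\Delta\chi .
\]

\begin{proof}[Proof of Theorem \ref{eqv}]
The statement is local, so we work in a ball $B\Subset\Omega$. For small $\eps>0$ put
\[
u^\eps(z)=\max_y\{u(y)-|z-y|^2/\eps\},\qquad u_\eps(z)=\min_y\{u(y)+|z-y|^2/\eps\},
\]
where $y$ ranges over a slightly larger closed ball. Both converge uniformly to $u$, and the extrema are attained with $|y-z|\leq C\sqrt\eps$. Let $f^\eps(z,p)$ and $f_\eps(z,p)$ be the maximum and minimum of $f(y,u(y),p)$ over $|y-z|\leq C\sqrt\eps$.

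\smallskip
\emph{Let $u$ be a viscosity subsolution.} Then $u^\eps$ is psh and semiconvex. Translating test functions gives $\MC(u^\eps)\geq f_\eps(z,Du^\eps)$ almost everywhere. By mollification and Fatou's lemma, $(dd^cu^\eps)^n\geq f_\eps(z,Du^\eps)\,dV$. By (P3) and the quadratic bound, the densities on the right converge in $L^1_{loc}$ to $f(z,u,Du)$. This gives the required inequality.

\smallskip
\emph{Let $u$ be a viscosity supersolution.} Then $u_\eps$ is a semiconcave supersolution for the right-hand side $f^\eps$. Let $v_\eps$ be its largest psh minorant in $B$. This function is continuous \cite{Wa}, and $v_\eps\to u$ uniformly because $u$ is psh. Put $S=\{v_\eps=u_\eps\}$.

The function $u_\eps$ is differentiable at each $z\in S$. Indeed, two distinct supergradients would bound its spherical means about $z$ by $u_\eps(z)-cr+Cr^2$, contrary to the sub-mean value inequality for $v_\eps$. By semiconcavity, $Du_\eps$ is continuous on $S$. So $h_\eps=\chi_Sf^\eps(z,Du_\eps)$ is bounded and upper semicontinuous.

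We have $\MC(v_\eps)\leq h_\eps$ in the viscosity sense. On $S$ this holds because a lower test function for $v_\eps$ is one for $u_\eps$. Off $S$, a strictly psh lower test function would allow us to raise $v_\eps$, as in the proof of Theorem \ref{solve}. Apply (P2) to continuous functions decreasing to $h_\eps$. Since $Dv_\eps=Du_\eps$ almost everywhere on $S$, we obtain $(dd^cv_\eps)^n\leq f^\eps(z,Dv_\eps)\,dV$. Now let $\eps\to0$, using (P3) as before.

\smallskip
\emph{Let $(dd^cu)^n\geq f(z,u,Du)\,dV$.} Suppose that $\varphi$ touches $u$ from above at $z_0$, with $\MC(\varphi)<f(z_0,u,D\varphi)$ there. Choose $Q$ with $\Delta_Q\varphi<H(z_0,u,D\varphi)$ at $z_0$, and put $w=u-\varphi$. Since $H\geq0$ is continuous, (P1) gives $\Delta_Qw\geq\gamma-C|Dw|^2$ near $z_0$, for some $\gamma>0$. The chain rule, justified by mollification and (P3), then gives $\Delta_Qe^{\lambda w}\geq\lambda\gamma e^{\lambda w}>0$ for large $\lambda$. This is impossible near a maximum point of $w$.

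\smallskip
\emph{Let $(dd^cu)^n\leq f(z,u,Du)\,dV$.} If $u$ is not a supersolution, some strictly psh quadratic polynomial $\varphi$ touches $u$ strictly from below at a point $z_0$, with $\MC(\varphi)>f(z_0,u,D\varphi)$ there. Put $w=u-\varphi\geq0$. By continuity and the quadratic bound, there is $\eta\in(0,1)$ such that, in a small ball about $z_0$,
\[
(dd^cu)^n\leq\big((1-\eta)^n\MC(\varphi)+C|Dw|^2\big)dV .
\]
Given $\lambda>0$, choose $0<c<\eta/\lambda$ so small that $\Omega'=\{w<c\}$ is relatively compact in this ball. Put $\Phi=\varphi+c+\frac\lambda2(w^2-c^2)$. In $\Omega'$,
\[
dd^c\Phi=(1-\lambda w)\,dd^c\varphi+\lambda w\,dd^cu+\lambda\,dw\wedge d^cw\geq(1-\eta)\,dd^c\varphi+\lambda\,dw\wedge d^cw .
\]
Mollifying $u$ and using (P3), we see that $\Phi$ is psh and
\[
(dd^c\Phi)^n\geq\big((1-\eta)^n\MC(\varphi)+c_0\lambda|Dw|^2\big)dV,
\]
where $c_0>0$ depends only on $\varphi$ and $\eta$. Take $\lambda\geq C/c_0$. Since $\Phi=u$ on $\partial\Omega'$, the comparison principle gives $\Phi\leq u$. But $\Phi(z_0)-u(z_0)=c-\lambda c^2/2>0$, a contradiction.

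\smallskip
Finally, let $m>2$ and $\alpha=\frac{m-2}{m-1}$. Write $z=(z_1,z')$, and let $p_1\in\R^2$ be the $z_1$-component of $p$. Since $m(\alpha-1)=\alpha-2$, the function $u=|z_1|^\alpha+|z'|^2$ is a pluripotential solution for $f=c|p_1|^m$, with a suitable $c>0$. It is not a viscosity supersolution, because $|z|^2$ touches it from below at $0$.
\end{proof}

\section{Counterexamples}

For Theorem \ref{sharp} we place a thin tube around a polygonal path ending at the origin. The equation bounds the slope of a solution along the tube, and so keeps the solution low at the origin. On the other hand, the tube is pluri-thin at the origin, and so cannot pull a continuous solution down there.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $j\geq0$ put $R_j=e^{2^j}$ and $L_j=\log F(R_j)$. The integral in \eqref{growth} over $[R_{j-1},R_j]$ is at least $2^{j-1}/L_j$. Hence
\begin{equation}\label{sum}
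\sum_j2^j/L_j<\infty .
\end{equation}

\emph{The tube.} Let $\rho_0=7/8$ and $\rho_j=R_j^{-2}$ for $j\geq1$. Let $a_j=\rho_je_1$ for even $j$ and $a_j=\rho_je_2$ for odd $j$, where $e_1,e_2$ are the first two vectors of the standard basis of $\C^n$. The segment $\Gamma_j=[a_j,a_{j+1}]$ has length at most $2\rho_j$. For even $j$ put
\[
\ell_j(z)=\frac14\Big(\frac{\rho_{j+1}}{\rho_j}z_1+z_2-\rho_{j+1}\Big),
\]
and for odd $j$ interchange $z_1$ and $z_2$. Then $|\ell_j|\leq1$ for $|z|\leq3/2$, $|\ell_j|\leq\dist(\cdot,\Gamma_j)$, and $\log|\ell_j(0)|\geq-C2^j$. For $0<\eps_0<1/8$ define
\[
r_j=\eps_0e^{-L_j/(4n)},\qquad N_j=\{\dist(\cdot,\Gamma_j)\leq r_j\},\qquad h=\sum_j\frac{2\log|\ell_j|}{\log(1/r_j)} .
\]
By \eqref{sum} and dominated convergence, $h(0)\to0$ as $\eps_0\to0$. Fix $\eps_0$ so small that $h(0)\geq-1/4$ and that the compact set $N=\{0\}\cup\bigcup_jN_j$ lies in $\Omega\cap\{|z-e_1/2|^2<1/2\}$. Then $h$ is psh near $\overline\Omega$, and
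\begin{equation}\label{h}
h\leq0,\qquad h\leq-2\ \text{ on each }N_j,\qquad h(0)\geq-1/4 .
\end{equation}

\emph{The data.} Let $\vartheta$ be smooth, convex and non-decreasing, with $\vartheta(s)=0$ for $s\leq1/2$ and $\vartheta(s)\geq s-3/4$ for all $s$. Put
\[
\underline u=\tfrac12|z|^2+48\,\vartheta(|z-e_1/2|^2),\qquad g=\underline u|_{\partial\Omega},\qquad S=\max g .
\]
On $\partial\Omega$ we have $|z-e_1/2|^2=5/4-\re z_1$. Therefore
\begin{equation}\label{g}
g\geq\tfrac12+48\max\{0,\tfrac12-\re z_1\},\qquad g=\tfrac12\ \text{ where }\re z_1\geq\tfrac34 .
\end{equation}
Choose smooth functions $0\leq\chi_j\leq1$, supported in $N_j$ and equal to $1$ within distance $r_j/2$ of $\Gamma_j$. Choose a smooth $0\leq\kappa\leq1$ with $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. With a constant $C_1$ to be fixed below, set
\[
f(z,p)=1+C_1\sum_jr_j^{-2n}\chi_j(z)\,\kappa(|p|/R_j).
\]
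Only the terms with $R_j<|p|$ contribute, so $f$ is smooth. For these terms,
\[
r_j^{-2n}=\eps_0^{-2n}F(R_j)^{1/2}\leq\eps_0^{-2n}e^{-L_j/2}F(|p|).
\]
By \eqref{sum}, it follows that $1\leq f\leq CF(|p|)$. Note that $f=1$ if $z\notin N$ or $|p|\leq e$. Since $D\underline u=z$ on $N$, we have $f(z,D\underline u)=1\leq\MC(\underline u)$ in $\Omega$. So $\underline u$ is a subsolution.

Suppose now that $u$ is a viscosity solution of \eqref{DP}. Then $u\leq S$. For $1<\lambda<2$, the function $u-\lambda|z|^2/2$ has no interior minimum, since $\lambda^n>1=f(z,\lambda z)$. Letting $\lambda\to1$, we get $u\geq|z|^2/2\geq0$.

\smallskip
\emph{An upper bound for $u(0)$.} Put $s_j=r_j/6$, and $m_j(y)=\max_{\overline B(y,s_j)}u$ for $y\in\Gamma_j$. On the shell $s_j\leq|z-y|\leq3s_j$ consider the $C^2$ function
\[
b(z)=m_j(y)+2R_j\big(|z-y|-s_j\big)+S\max\Big\{0,\frac{|z-y|}{s_j}-2\Big\}^3 .
\]
It lies above $u$ on the boundary of the shell. Moreover $|Db|\geq2R_j$ and $|D^2b|\leq C(R_js_j+S)s_j^{-2}$. The numbers $R_js_j$ are bounded, because $L_j/2^j\to\infty$. So we can fix $C_1$, independently of $j$, $y$ and $u$, such that
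\[
\MC(b)<C_1r_j^{-2n}\leq f(z,Db)\qquad\text{on the shell.}
\]
As $u$ is a subsolution, $u-b$ has no interior maximum, and so $u\leq b$ on the shell. In particular,
\[
m_j(y')\leq m_j(y)+2R_j|y-y'|\qquad\text{for }y,y'\in\Gamma_j,\ |y-y'|\leq s_j .
\]
Moving along $\Gamma_j$ in small steps, and using $s_{j+1}\leq s_j$, we obtain
\[
m_{j+1}(a_{j+1})\leq m_j(a_j)+4R_j\rho_j .
\]
By \eqref{g} and the maximum principle on the slices $z_1=\text{const}$, we have $u\leq1/2$ where $\re z_1\geq3/4$. So $m_0(a_0)\leq1/2$. Since $u$ is continuous,
\[
u(0)=\lim_ju(a_j)\leq\frac12+4\Big(\frac{7e}8+\sum_{j\geq1}e^{-2^j}\Big)<11 .
\]

\emph{A lower bound for $u(0)$.} For $\eps>0$, the function
\[
W=\tfrac12|z|^2+48\max\big\{0,\ \tfrac12-\re z_1+h+\eps\log|z|\big\}
\]
is upper semicontinuous on $\overline\Omega$ and is a subsolution of $\MC(\cdot)=1$. By \eqref{h} and \eqref{g}, we have $W=|z|^2/2\leq u$ on $N$ and $W\leq u$ on $\partial\Omega$. In $\Omega\setminus N$ we have $f=1$, so Theorem \ref{CP}(a) gives $W\leq u$ there. Letting $\eps\to0$, we get $u\geq48(\frac12-\re z_1+h)$ in $\Omega\setminus\{0\}$. Taking means over small spheres about $0$ gives
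\[
u(0)\geq48\big(\tfrac12+h(0)\big)\geq12 .
\]
The two bounds are incompatible, so no solution exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Put $\alpha=\frac{m-2}{m-1}\in(\frac12,1)$, so that $m(\alpha-1)=\alpha-2$. Extend $\cos\alpha\theta$ periodically from $[-\pi,\pi]$. The resulting function $\beta$ satisfies $\beta''+\alpha^2\beta\geq0$ as a distribution. It changes sign, and its zeros $\pm\pi/(2\alpha)$ are simple. Mollify it and add a small positive constant. This gives a smooth periodic $\beta_0$ which changes sign, has only simple zeros, and satisfies $\beta_0''+\alpha^2\beta_0>0$. For small $\eps>0$, the function $\beta_1=\beta_0+\eps$ has the same properties.

Write $z=(z_1,z')$ and $z_1=re^{i\theta}$. The functions $V_j(z_1)=r^\alpha\beta_j(\theta)$, $j=0,1$, are continuous and subharmonic. On $\Omega=\{|z_1|^\alpha+|z'|^2<1\}$ consider
\[
u_0=V_0+|z'|^2,\qquad u_1=V_1+(1+\eps)|z'|^2-\eps .
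\]
These are distinct psh functions with the same boundary values. For $z_1\neq0$, the functions $H_j=\MC(u_j)^{1/n}$ depend only on $z_1$. They are smooth, positive and homogeneous of degree $(\alpha-2)/n$. Since the zeros of $\beta_j$ are simple, there is $c>0$ such that $|DV_0|$, $|DV_1|$ and $|DV_1-DV_0|$ are all at least $3cr^{\alpha-1}$.

Let $0\leq\chi\leq1$ be smooth and supported in the unit disc, with $\chi(0)=1$. Define $f=H^n$, where $H=1$ for $z_1=0$ and otherwise
\[
H(z,p)=1+\sum_{j=0,1}\big(H_j(z_1)-1\big)\,\chi\Big(\frac{p_1-DV_j(z_1)}{cr^{\alpha-1}}\Big).
\]
The two cutoffs have disjoint supports, so $H>0$. On these supports $|p_1|\geq2cr^{\alpha-1}$. Hence $H=1$ near every point $(z,p)$ with $z_1=0$, and $f$ is smooth. For $z\in\Omega$, on the supports we also have
\[
f\leq Cr^{\alpha-2}\leq C'|p|^m,\qquad|D_pH|\leq Cr^{(\alpha-2)/n+1-\alpha}=Cr^{(1-\alpha)(1-m/n)} .
\]
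This gives the growth bound, and the Lipschitz bound when $m\leq n$.

Both $u_0$ and $u_1$ solve the equation classically where $z_1\neq0$. Where $z_1=0$, no $C^2$ function touches them from either side, because $\alpha<1$ and $\beta_j$ changes sign. So both are viscosity solutions.
\end{proof}

\end{document}
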